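# Posterior probabilities are finite-sample p-values for convex comparisons of two distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Zhuo asked whether Dirichlet posterior probabilities of inequalities between two distributions can be read as p-values, and answered in a limit experiment. We answer in the actual experiment, at every sample size. Place one prior observation per sample where it most favours the null. Then the posterior probability of the null is a valid p-value whenever the alternative is convex. The prior mass cannot be reduced, and convexity cannot be dropped. The core of the proof is a two-sample extension of the theorem of Vlassis and Thomas (Gaffke's conjecture). It yields a distribution-free confidence interval for a difference of bounded means that is asymptotically as short as the normal interval. We also prove the binomial case of the Fay–Proschan–Brittain conjecture on melded confidence intervals for the standard effect measures, and extend it to any number of samples.

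## 1. Introduction

Call a random variable $\pi$ *valid* if $\mathbb P(\pi\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

### 1.1 The question and previous results

Kaplan and Zhuo [9] start from the comparison of two ordinal distributions by independent Dirichlet posteriors. They ask: "do these posterior probabilities have any frequentist interpretation, like a $p$-value?"

Their answer assumes that the sampling and posterior distributions are the same symmetric location family. In that setting the posterior probability of a half-space is an exact p-value. Enlarging the null makes the test conservative, and shrinking it makes the test liberal. Related results are in [3, 11, 13]. None of them gives an error guarantee for the Dirichlet posterior at a finite sample size.

The strongest finite-sample results I know are the following.

* **One arbitrary sample.** Gaffke [8] conjectured that the Bayesian bootstrap [15], with an added observation at zero, gives a valid p-value for the mean of a nonnegative variable. Learned-Miller and Thomas [12] proved special cases. Vlassis and Thomas [17] proved the conjecture in 2026, and Ming et al. [14] showed that the resulting interval is asymptotically efficient.
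* **Several normal samples.** Taraldsen [16] proved in 2026 that the Behrens–Fisher interval is conservative.
* **Two binomial samples.** Altham [1] showed that a posterior probability that one proportion exceeds another equals Fisher's exact p-value. Fay, Proschan and Brittain [6] introduced *melded* intervals, which use the same posteriors for the difference, ratio and odds ratio. They conjectured that melding guarantees coverage. The general conjecture fails for medians (Frey and Zhang [7]). The 2026 account [5] reports only numerical evidence for the binomial case.

### 1.2 New results

For a finite list $\mathbf a=(a_1,\dots,a_r)$, let
$$M(\mathbf a)=\sum_i a_iD_i ,$$
where $D$ is uniform on the probability simplex. Equivalently, $D_i=E_i/\sum_jE_j$. Throughout, the letters $E,E_i,E_i'$ denote independent standard exponential variables. The variable $M'(\cdot)$ is defined in the same way with independent weights.

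**Theorem 1.** *Let $X_1,\dots,X_m,Y_1,\dots,Y_n$ be independent and nonnegative, with $\mathbb EX_i\le\mu$ and $\mathbb EY_j\le\nu$. Put*
$$K(\mathbf x,\mathbf y)=\mathbb P\{M(0,\mathbf x)+M'(0,\mathbf y)\le\mu+\nu\}.$$
*Then $K(\mathbf X,\mathbf Y)$ is valid.*

The statistic depends on $\mu$ and $\nu$ only through their sum, so the nuisance parameter disappears. The case $\nu=0$ is the Vlassis–Thomas theorem.

Now take independent i.i.d. samples from $P$ on a space $S$ and from $Q$ on a space $T$. For $a\in S$ and $b\in T$, let $\Pi_{a,b}$ be the law, given the data, of
$$\Big(D_0\delta_a+\sum_{i=1}^mD_i\delta_{X_i},\ \ D_0'\delta_b+\sum_{j=1}^nD_j'\delta_{Y_j}\Big),$$
where $D$ and $D'$ are independent and uniform on their simplices. This is the Dirichlet posterior with prior mass one at $a$ and at $b$. These priors are the extreme cases of Walley's imprecise Dirichlet model [18] with strength one. For a null hypothesis $H_0$ about $(P,Q)$, put
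$$\bar\pi=\sup_{a,b}\Pi_{a,b}(H_0).$$

**Theorem 2.** *Let $A$ be the complement of $H_0$. Suppose that either*

1. *$S$ and $T$ are finite and $A$ is convex, or*
2. *$S$ and $T$ are arbitrary measurable spaces, and $A$ is an intersection of any family of sets $\{(P,Q):\int f\,dP+\int g\,dQ>c\}$ with $f,g$ bounded and measurable.*

*Then $\bar\pi$ is valid under every $(P,Q)\in H_0$, for all $m,n\ge1$.*

If $\bar\pi$ is not measurable in case 2, the conclusion holds in outer probability.

For ordinal data a single posterior often suffices. Let $S=T=\{1,\dots,r\}$, with category counts $N_i$ and $N'_i$. Suppose $A$ is preserved when mass of $P$ moves up or mass of $Q$ moves down. Then the supremum is attained at $(a,b)=(1,r)$, so $\bar\pi$ is the probability of $H_0$ under
$$\mathrm{Dir}(N_1+1,N_2,\dots,N_r)\otimes\mathrm{Dir}(N_1',\dots,N_{r-1}',N_r'+1).$$
This covers alternatives asserting stochastic dominance of any order, or superiority by given margins on any family of increasing scores. Single crossing of the two distribution functions at a specified category is also convex, and is covered by the supremum.

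Write $Q_\gamma(Z)=\inf\{t:\mathbb P(Z\le t)\ge\gamma\}$, computed given the data.

**Corollary 3.** *Let all observations be independent and lie in $[0,1]$, with $\mathbb EX_i=\mu$ and $\mathbb EY_j=\nu$. For $0<\alpha<1$, the interval*
$$\Big[\,Q_{\alpha/2}\big(M(0,\mathbf X)-M'(1,\mathbf Y)\big),\ \ Q_{1-\alpha/2}\big(M(1,\mathbf X)-M'(0,\mathbf Y)\big)\Big]$$
*covers $\mu-\nu$ with probability at least $1-\alpha$.*

*For i.i.d. samples with variances $\sigma_X^2,\sigma_Y^2>0$, its endpoints are almost surely*
$$\bar X-\bar Y\pm(z_{1-\alpha/2}+o(1))\sqrt{\sigma_X^2/m+\sigma_Y^2/n}\qquad(m,n\to\infty),$$
*where $z_\gamma$ is the standard normal quantile.*

For binary data we can treat any number of samples, under a weaker form of convexity.

**Theorem 4.** *Let $N_j\sim\mathrm{Bin}(n_j,\pi_j)$, $1\le j\le k$, be independent, with $0<\pi_j<1$. Given the data, let $B_j\sim\mathrm{Beta}(N_j,n_j-N_j+1)$ be independent, with $B_j=0$ if $N_j=0$.*

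*Let $b:[0,1)^k\to[-\infty,\infty)$ be finite on $(0,1)^k$. Suppose that*
$$g(t)=b(1-e^{-t_1},\dots,1-e^{-t_k})$$
*is concave and coordinatewise nondecreasing. Then $\mathbb P\{b(B)\le b(\pi)\mid N\}$ is valid.*

Every concave nondecreasing $b$ qualifies. Exchanging successes and failures in a sample reverses its sign. So Theorem 4 covers every linear contrast of proportions, including stratified effects and differences in differences.

To define melded intervals, let $N_j\sim\mathrm{Bin}(n_j,s_j)$ for $j=1,2$, with $0<s_j<1$. Given the data, take independent variables
$$B_j^-\sim\mathrm{Beta}(N_j,n_j-N_j+1),\qquad B_j^+\sim\mathrm{Beta}(N_j+1,n_j-N_j),$$
where a zero parameter means a point mass at the corresponding endpoint. For an effect measure $c(s_1,s_2)$ that decreases in $s_1$ and increases in $s_2$, the melded interval is
$$\big[\,Q_{\alpha/2}(c(B_1^+,B_2^-)),\ Q_{1-\alpha/2}(c(B_1^-,B_2^+))\,\big].$$

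**Corollary 5.** *For the difference, the ratio and the odds ratio, each melded limit errs with probability at most $\alpha/2$, for all sample sizes. The same holds for $(1-s_1)/(1-s_2)$ and for $\log s_1/\log s_2$.*

Up to monotone transformations, these are all five effect measures in [5], in the uncensored case.

### 1.3 Method

The reduction to two-point variables is due to Gaffke [8]. Comparing a product law with laws on chains of outcomes, built by inserting one variable at a time, is the idea of Vlassis and Thomas [17]. We add two ingredients.

* Lemma 7 merges two chains, each with its own posterior, into one random chain whose posterior is the convolution.
* Lemma 8 replaces the one-sample inequality of [17] by an exact mixture identity. This identifies the slack in the one-sample test, and the merging argument spends that slack.

## 2. Preliminaries

For nonnegative functions on $\mathbb R$, write $f\preceq g$ if
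$$f(t)g(s)\le f(s)g(t)\quad\text{for almost all } s<t.$$
This is the likelihood ratio order. For positive continuous functions it means that $g/f$ is nondecreasing, and it is then transitive. We use three standard facts (see Karlin [10]).

* **(O1)** If $f\preceq g_i$ for every $i$, then $f\preceq\sum c_ig_i$ for all $c_i\ge0$.
* **(O2)** Convolution with a log-concave density preserves the order $\preceq$ between densities. It also preserves log-concavity.
* **(O3)** Let $u$ be a positive log-concave density with distribution function $U$, and let $w$ be a density on $[0,\infty)$. Then $u\preceq u*w$ and $u\preceq U$. Indeed, $u(s-t)/u(s)$ is nondecreasing in $s$ for each $t\ge0$.

For a nonconstant list $\mathbf a$ of length $r$, let $F[\mathbf a]$ and $f[\mathbf a]$ be the distribution function and density of $M(\mathbf a)$. The density is a B-spline [4], and it is proportional to the volume of parallel sections of a simplex. By the Brunn–Minkowski inequality [2], $f[\mathbf a]^{1/(r-2)}$ is concave on its support when $r\ge3$. For $r=2$ the density is uniform. In all cases it is log-concave.

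**Lemma 6.** *Let $\mathbf d$ have length $N\ge1$, let $a<b$, and suppose that $(\mathbf d,a)$ and $(\mathbf d,b)$ are nonconstant. Then:*

1. *$F[\mathbf d,a]-F[\mathbf d,b]=\dfrac{b-a}{N+1}\,f[\mathbf d,a,b]$ almost everywhere.*
2. *$f[\mathbf d,a]\preceq f[\mathbf d,b]$.*
3. *If $\mathbf e$ is a nonconstant list of positive numbers, then $f[\mathbf e,0]\preceq f[\mathbf e]$.*

*Proof.* Let $\mathbf e$ be nonconstant of length $r$. Then $M(\mathbf e,c)$ has the law of $c+\omega\,(M(\mathbf e)-c)$, where $\omega$ is independent and $\mathbb P(\omega\le v)=v^r$ on $[0,1]$. For $t>c$ this gives
$$1-F[\mathbf e,c](t)=\int_t^\infty\Big(1-\Big(\frac{t-c}{z-c}\Big)^r\Big)f[\mathbf e](z)\,dz .$$
Differentiating,
$$f[\mathbf e,c](t)=\frac r{t-c}\int_t^\infty\Big(\frac{t-c}{z-c}\Big)^rf[\mathbf e](z)\,dz .$$
Hence
$$F[\mathbf e](t)=F[\mathbf e,c](t)-\frac{t-c}{r}\,f[\mathbf e,c](t).\tag{1}$$
By reflection, (1) also holds for $t<c$. Apply (1) with $\mathbf e=(\mathbf d,a)$, $c=b$, and with $\mathbf e=(\mathbf d,b)$, $c=a$. Subtracting proves part 1.

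For part 2, write $f[\mathbf d,a,b]=g^N$, where $g$ is concave on the support. Let $\lambda_t(z)=g(t)+(z-t)g'(t)$ be its tangent line at $t$. Differentiating the same two instances of (1) gives, almost everywhere on the support,
$$f[\mathbf d,a](t)=\tfrac N{N+1}\,g(t)^{N-1}\lambda_t(b),\qquad f[\mathbf d,b](t)=\tfrac N{N+1}\,g(t)^{N-1}\lambda_t(a).$$
Both densities vanish off that support. So it suffices to show that, for $s<t$,
$$\lambda_s(a)\lambda_t(b)-\lambda_s(b)\lambda_t(a)\le0.$$
For two fixed affine functions, the left side is a constant multiple of $b-a$. We may therefore find its sign by taking $(a,b)=(s,t)$. There it equals $g(s)g(t)-\lambda_s(t)\lambda_t(s)$. This is nonpositive because the tangent lines lie above $g$.

For part 3, note that duplicating the entry $e_i$ multiplies the density of the weight vector by $rD_i$. Since $\sum D_i=1$, we get $f[\mathbf e]=\frac1r\sum_if[\mathbf e,e_i]$. Now use part 2 and (O1). ∎

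## 3. Merging two chains

Let $\mathcal C$ be the class of distribution functions of variables $Z+\xi$, where $Z$ is bounded below and $\xi$ is an independent nondegenerate normal variable. These functions and their densities are smooth, positive and bounded, and they decay at a Gaussian rate at $-\infty$. This makes all integrals in this section finite.

**Definition.** Take $U_0,\dots,U_m,F_0,\dots,F_m\in\mathcal C$ with $F_0=U_0$, and set $U_{m+1}=F_{m+1}=0$. Put
$$u_x=U_x',\qquad p_x=U_x-U_{x+1},\qquad \varphi_x=F_{x-1}-U_x .$$
We call this system a *ladder* if:

* **(L1)** $p_x>0$ everywhere, for $0\le x\le m$;
* **(L2)** $F_x-U_x=\rho_x\varphi_x$ for a constant $\rho_x\ge0$, for $1\le x\le m$;
* **(L3)** $\varphi_x\preceq u_x$ and $\varphi_x\preceq p_x$, for $1\le x\le m$.

In applications, $x$ indexes an increasing chain of outcomes. Up to a smoothing that we later remove, $p_x(0)$ is the sampling probability of outcome $x$, and $F_x$ is its posterior, centred at the true parameter.

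The definition gives
$$\varphi_1=p_0,\qquad\varphi_{x+1}=p_x+\rho_x\varphi_x\quad(1\le x\le m).\tag{2}$$
So the $\varphi_x$ are positive, $\varphi_1\preceq\dots\preceq\varphi_{m+1}$, and $F_x\ge U_x$.

Let $(V_y,G_y)_{0\le y\le n}$ be a second ladder, with corresponding functions $v_y,q_y,\psi_y$. Let $K_{x,y}$ be the probability that the sum of independent variables with laws $F_x$ and $G_y$ is at most zero. An *upper set* is a set closed under increasing any coordinate. A maximum over an empty set is zero.

**Lemma 7 (merging).** *There is a random path $\Gamma$ in $\{0,\dots,m\}\times\{0,\dots,n\}$, starting at $(0,0)$ and taking unit steps right or up, such that for every upper set $R$,*
$$\sum_{(x,y)\in R}p_x(0)\,q_y(0)\ \le\ \mathbb E\,K_{\Gamma(R)}\ \le\ \max_{R}K .$$
*Here $\Gamma(R)$ is the first point of $\Gamma$ in $R$, and $K_{\Gamma(R)}=0$ if there is no such point.*

*Proof.* Only the first inequality needs proof. Write
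$$\langle f,g\rangle=\int_{\mathbb R}f(s)g(-s)\,ds,\qquad \langle f,g\rangle_-=\int_{-\infty}^0f(s)g(-s)\,ds,\qquad\theta(f,g)=\frac{\langle f,g\rangle_-}{\langle f,g\rangle}.$$
With respect to $\preceq$, the ratio $\theta(f,g)$ is nonincreasing in $f$ and nondecreasing in $g$. Also $\theta(g,f)=1-\theta(f,g)$.

For $1\le x\le m+1$ and $1\le y\le n+1$, set
$$\theta_{x,y}=\theta(\varphi_x,\psi_y),\qquad\theta_{0,y}=1,\qquad\theta_{x,0}=0 .$$
This array is nonincreasing in $x$ and nondecreasing in $y$.

**Step 1: the path.** Let $\tau$ be uniform on $(0,1)$. Let $\Gamma$ consist of the points of the box with
$$\theta_{x+1,y}\le\tau<\theta_{x,y+1}.$$
It contains $(0,0)$. It has at most one point on each antidiagonal, since the defining intervals there are disjoint.

Let $(x,y)\in\Gamma$ differ from $(0,0)$. If $\theta_{x,y}\le\tau$, then $x\ge1$ and $(x-1,y)\in\Gamma$. Otherwise $y\ge1$ and $(x,y-1)\in\Gamma$. So $\Gamma$ is a path. It enters $(x,y)$

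* from the left with probability $\theta_{x,y+1}-\theta_{x,y}$, and
* from below with probability $\theta_{x,y}-\theta_{x+1,y}$.

**Step 2: an inequality for each edge.** Put $L_{x,y}=\langle U_x,v_y\rangle=\langle u_x,V_y\rangle$. This is $K_{x,y}$ computed from $U_x,V_y$ instead of $F_x,G_y$. Both $K$ and $L$ are zero when $x=m+1$ or $y=n+1$.

We claim that, for $0\le x\le m$, $0\le y\le n+1$ and $(x,y)\ne(0,0)$,
$$\theta_{x+1,y}\langle p_x,v_y\rangle-\langle p_x,v_y\rangle_-\ \le\ (\theta_{x,y}-\theta_{x+1,y})(K_{x,y}-L_{x,y}).\tag{3}$$
The right side is nonnegative, so (3) is clear for $y=0$ and $y=n+1$.

Let $1\le y\le n$. Since $\psi_y\preceq v_y$, we have $\theta(p_x,v_y)\ge\theta(p_x,\psi_y)$. Hence the left side of (3) is at most
$$\langle p_x,v_y\rangle\big(\theta_{x+1,y}-\theta(p_x,\psi_y)\big).\tag{4}$$
For $x=0$ this is zero, because $p_0=\varphi_1$. For $x\ge1$, equation (2) gives
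$$\langle p_x,\psi_y\rangle\big(\theta_{x+1,y}-\theta(p_x,\psi_y)\big)=\rho_x\langle\varphi_x,\psi_y\rangle(\theta_{x,y}-\theta_{x+1,y}).\tag{5}$$
By (L3), $(p_x/\varphi_x)(s)$ is nondecreasing in $s$ and $(v_y/\psi_y)(-s)$ is nonincreasing in $s$. Chebyshev's association inequality for the measure $\varphi_x(s)\psi_y(-s)\,ds$ therefore gives
$$\langle p_x,v_y\rangle\langle\varphi_x,\psi_y\rangle\le\langle p_x,\psi_y\rangle\langle\varphi_x,v_y\rangle.\tag{6}$$
By (5) and (6), the quantity (4) is at most $(\theta_{x,y}-\theta_{x+1,y})\,\rho_x\langle\varphi_x,v_y\rangle$. Finally, (L2) and $G_y\ge V_y$ give
$$\rho_x\langle\varphi_x,v_y\rangle=\langle F_x-U_x,v_y\rangle\le K_{x,y}-L_{x,y}.$$
This proves (3).

Exchanging the two ladders replaces $\theta$ by $1-\theta$. So for $0\le x\le m+1$, $0\le y\le n$ and $(x,y)\ne(0,0)$,
$$\langle u_x,q_y\rangle_--\theta_{x,y+1}\langle u_x,q_y\rangle\le(\theta_{x,y+1}-\theta_{x,y})(K_{x,y}-L_{x,y}).$$
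Put $C_{x,y}=\theta_{x,y}L_{x,y}$. Since $\langle p_x,v_y\rangle=L_{x,y}-L_{x+1,y}$ and $\langle u_x,q_y\rangle=L_{x,y}-L_{x,y+1}$, the two inequalities become
$$-\langle p_x,v_y\rangle_-\le(\theta_{x,y}-\theta_{x+1,y})K_{x,y}+C_{x+1,y}-C_{x,y},\tag{7}$$
$$\langle u_x,q_y\rangle_-\le(\theta_{x,y+1}-\theta_{x,y})K_{x,y}+C_{x,y}-C_{x,y+1}.\tag{8}$$

**Step 3: summing along the boundary of $R$.** If $(0,0)\in R$, the assertion is $U_0(0)V_0(0)\le K_{0,0}$. This holds because a sum of two nonpositive numbers is nonpositive. So assume $(0,0)\notin R$.

Let $x(y)$ be the least $x$ with $(x,y)\in R$, or $m+1$ if there is none. Define $y(x)$ in the same way, with default value $n+1$.

Integrating the derivative of $p_x(s)q_y(-s)$ over $s<0$ gives
$$p_x(0)q_y(0)=\langle u_x-u_{x+1},q_y\rangle_--\langle p_x,v_y-v_{y+1}\rangle_- .$$
Sum the first term along the rows of $R$ and the second along its columns:
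$$\sum_Rp_x(0)q_y(0)=\sum_{y=0}^n\langle u_{x(y)},q_y\rangle_--\sum_{x=0}^m\langle p_x,v_{y(x)}\rangle_- .$$
Apply (8) and (7) to these terms. The directed edges
$$(x(y),y)\to(x(y),y+1),\qquad(x+1,y(x))\to(x,y(x))$$
together form a staircase from $(m+1,0)$ to $(0,n+1)$. The $C$ terms therefore telescope to $C_{m+1,0}-C_{0,n+1}=0$.

The path $\Gamma$ can enter $R$ only from the left at some $(x(y),y)$, or from below at some $(x,y(x))$. By Step 1, the remaining terms sum to $\mathbb EK_{\Gamma(R)}$. ∎

## 4. An exact decomposition of one sample

Let $X_1,\dots,X_m$ be independent with mean $\mu$, where $X_i$ takes two values $\ell_i<\mu<h_i$. Fix an ordering of the variables and number them in that order. The associated chain of outcomes is
$$\mathbf d_x=(h_1,\dots,h_x,\ell_{x+1},\dots,\ell_m),\qquad0\le x\le m .$$
Set $t_0=1$, $t_{m+1}=0$, and
$$t_x=F[\mathbf d_x,\ell_x](\mu)\qquad(1\le x\le m).$$
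The list $(\mathbf d_{x+1},\ell_{x+1})$ is a permutation of $(\mathbf d_x,h_{x+1})$, so $t_x$ is nonincreasing. The *chain law* of the ordering puts mass $t_x-t_{x+1}$ on $\mathbf d_x$.

In [17] the extra entry is $0$. Using $\ell_x$ instead gives an identity.

**Lemma 8.** *The law of $(X_1,\dots,X_m)$ is a mixture of the chain laws of the $m!$ orderings.*

*Proof.* Put $\beta_i=h_i-\mu$ and $\gamma_i=\mu-\ell_i$, so that $\mathbb P(X_i=h_i)=\gamma_i/(\beta_i+\gamma_i)$. For a fixed ordering define
$$Z_x=\sum_{i\le x}\beta_iE_i-\sum_{i\ge x}\gamma_iE_i',\qquad r_x(z)=\prod_{i\le x}(1+\beta_iz)\prod_{i>x}(1-\gamma_iz).$$
Then $t_x=\mathbb P(Z_x\le0)$ for $1\le x\le m$.

**Step 1: a polynomial identity.** We show that $r_0,\dots,r_m$ are linearly independent and that
$$\sum_{x=0}^m(t_x-t_{x+1})\,r_x(z)=1.\tag{9}$$
Fix $0<\varepsilon<1/\max_i\gamma_i$. For polynomials $r$ of degree at most $m$, define $I_0(r)=r(0)$ and
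$$I_x(r)=\frac1{2\pi i}\int_{\operatorname{Re}z=\varepsilon}\frac{r(z)}{(1-\gamma_xz)\,r_x(z)}\,\frac{dz}z\qquad(1\le x\le m).$$
The integrand is $O(|z|^{-2})$. Since $\mathbb Ee^{-zZ_x}=1/\big((1-\gamma_xz)r_x(z)\big)$, Laplace inversion gives $I_x(1)=t_x$.

Now take $r=r_j$. If $j\ge x$, the only pole to the left of the contour is at $0$, with residue $1$. If $j<x$, there is no pole to the right of the contour. Thus
$$I_x(r_j)=\mathbf 1\{j\ge x\}\qquad(0\le x,j\le m).$$
So the $r_j$ form a basis of the polynomials of degree at most $m$. Write $1=\sum c_jr_j$ and apply $I_x$. This gives $t_x=\sum_{j\ge x}c_j$, which is (9).

**Step 2: inserting a variable.** The lemma holds for $m=1$, where $t_1=\gamma_1/(\beta_1+\gamma_1)$. For the induction, take a chain law on $m$ variables and an independent new variable with parameters $\beta,\gamma$. It suffices to write their joint law as a mixture of chain laws.

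For $1\le x\le m$, put
$$A_x=\mathbb P(Z_x+\beta E\le0),\qquad B_x=\mathbb P(Z_x-\gamma E\le0).$$
Then $A_x<t_x<B_x$. Define $\eta_x\in(0,1)$ by $t_x=\eta_xB_x+(1-\eta_x)A_x$. Thus
$$\frac{\eta_x}{1-\eta_x}=\frac{t_x-A_x}{B_x-t_x}=\frac{\mathbb E[e^{Z_x/\beta};\,Z_x\le0]}{\mathbb E[e^{-Z_x/\gamma};\,Z_x>0]}.\tag{10}$$

For $1\le x<m$, the variable $\sum_{i\le x}\beta_iE_i-\sum_{i>x}\gamma_iE_i'$ has a positive log-concave density. We obtain $Z_x$ from it by subtracting an independent positive variable, and $Z_{x+1}$ by adding one. By (O3) and its mirror image, the density of $Z_x$ precedes that of $Z_{x+1}$ in the order $\preceq$. Hence (10) gives $\eta_x\ge\eta_{x+1}$.

We can therefore choose a random $J\in\{0,\dots,m\}$ with $\mathbb P(J\ge x)=\eta_x$. Insert the new variable after position $J$, and draw an outcome from the chain law of the resulting ordering.

The old variables are then always in one of the states $\mathbf d_x$. Given $J$, old variable $x$ is high with probability $B_x$ if $J\ge x$, and $A_x$ otherwise. Unconditionally it is high with probability $t_x$. So the old variables have their original chain law, with masses $c_x=t_x-t_{x+1}$.

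Let $c_x'$ be the probability that the old variables equal $\mathbf d_x$ and the new one is high. Averaging (9) over the extended orderings gives
$$\sum_x\big[(c_x-c_x')(1-\gamma z)+c_x'(1+\beta z)\big]r_x(z)=1 .$$
Since $\sum c_xr_x=1$, this reduces to $\sum c_x'r_x=\gamma/(\beta+\gamma)$. Linear independence now gives
$$c_x'=c_x\,\frac{\gamma}{\beta+\gamma}.$$
So the new variable is independent of the old ones and has the required law. ∎

## 5. Two arbitrary samples

### Proof of Theorem 1

The function $K$ is nonincreasing in every coordinate. Each variable $M(0,\mathbf x)$ either vanishes identically or has a density. Hence
$$M(0,\mathbf x)+M'(0,\mathbf y)\ \text{ has no atom in }(0,\infty).\tag{11}$$
In particular, $K$ is continuous when $\mu+\nu>0$.

**Step 1: positive two-point variables.** Suppose each $X_i$ has mean $\mu$ and takes two values $0<\ell_i<\mu<h_i$. Suppose the same for the $Y_j$, with mean $\nu$. We claim that every upper set $R\subset\{\text{low},\text{high}\}^{m+n}$ satisfies
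$$\mathbb P(R)\le\max_RK.\tag{12}$$
By Lemma 8, it suffices to prove (12) when the two samples have independent chain laws.

For the first chain, put $\ell_0=0$ and $\mathbf e_x=(\mathbf d_x,\ell_x)$. Let $\xi\sim N(-\mu,\varepsilon^2)$ be independent of everything else. Let $F_x$ be the distribution function of $M(\mathbf d_x,0)+\xi$, and let $U_x$ be that of $M(\mathbf e_x)+\xi$. Write $\bar f[\mathbf a]$ for the density of $M(\mathbf a)+\xi$.

For $x\ge1$, the list $\mathbf e_x$ is a permutation of $(\mathbf d_{x-1},h_x)$. So Lemma 6(1) gives
$$\varphi_x=\frac{h_x}{m+1}\,\bar f[\mathbf e_x,0],\qquad F_x-U_x=\frac{\ell_x}{m+1}\,\bar f[\mathbf e_x,0]\qquad(1\le x\le m),$$
$$p_x=\frac{h_{x+1}-\ell_x}{m+1}\,\bar f[\mathbf e_x,h_{x+1}]\quad(0\le x<m),\qquad p_m=U_m .$$
Thus (L1) holds, and (L2) holds with $\rho_x=\ell_x/h_x$. Condition (L3) holds for the following reasons.

* Lemma 6(3) and (O2) give $\varphi_x\preceq u_x$.
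* For $x<m$, Lemma 6(2) and (O2) give $\varphi_x\preceq p_x$.
* For $x=m$, (O3) gives $\varphi_m\preceq u_m\preceq U_m=p_m$.

So the first chain gives a ladder, and the second does in the same way. Apply Lemma 7 and let $\varepsilon\to0$. The numbers $p_x(0)$ and $q_y(0)$ converge to the masses of the two chain laws. The number $K_{x,y}$ converges to the value of $K$ at the corresponding pair of outcomes. This proves (12).

**Step 2: means exactly $\mu,\nu>0$.** For fixed $R$, both sides of (12) are continuous in the values and probabilities of the variables. So (12) persists when some low values equal zero. It also persists when some variables are constant: view the constant $\mu$ as the limit of a fair choice between $\mu-\delta$ and $\mu+\delta$.

Taking $R=\{K\le\alpha\}$ proves validity whenever each variable takes at most two values. Every law on $[0,\infty)$ with mean $\mu$ is a mixture of laws on at most two nonnegative points, each with mean $\mu$ (see [17, Section 4]). Conditioning on the independent mixing variables proves validity for all laws with means exactly $\mu$ and $\nu$.

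**Step 3: the general case.** For $\delta>0$, let $K_\delta$ be $K$ with threshold $\mu+\nu+2\delta$. Add positive constants to the variables so that their means become $\mu+\delta$ and $\nu+\delta$. This can only decrease $K_\delta$, so Step 2 shows that $K_\delta(\mathbf X,\mathbf Y)$ is valid.

As $\delta\downarrow0$, we have $K_\delta\downarrow K$. So for every $\alpha'>\alpha$,
$$\mathbb P(K\le\alpha)\le\lim_{\delta\downarrow0}\mathbb P(K_\delta\le\alpha')\le\alpha' .$$
Let $\alpha'\downarrow\alpha$. ∎

### Proof of Theorem 2

Fix $(P,Q)\in H_0$. In each case we show that either $\bar\pi=1$ almost surely, or $\bar\pi\ge K$ almost surely. Here $K$ is the statistic of Theorem 1, computed from $f(X_i)$ and $g(Y_j)$ for suitable nonrandom $f,g\ge0$, with $\mu=\int f\,dP$ and $\nu=\int g\,dQ$. This suffices.

**Case 1.** Let $\Delta$ be the polytope of pairs $(P',Q')$ supported within the supports of $P$ and $Q$. It almost surely carries $\Pi_{a,b}$ whenever $a$ and $b$ lie in those supports. If $A\cap\Delta$ is empty, then $\bar\pi=1$.

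Otherwise, separate the point $(P,Q)$ from the convex set $A\cap\Delta$ inside the affine hull of $\Delta$. This gives $f,g$ such that $\int f\,dP'+\int g\,dQ'$ is nonconstant on $\Delta$ and is at least $\mu+\nu$ on $A\cap\Delta$.

Subtract constants so that $f$ and $g$ have minimum zero on the supports, attained at $a$ and $b$. Since the functional is nonconstant, $\mu+\nu>0$. By (11),
$$\Pi_{a,b}(H_0)\ge\mathbb P\{M(0,f(\mathbf X))+M'(0,g(\mathbf Y))<\mu+\nu\mid\mathbf X,\mathbf Y\}=K .$$

**Case 2.** One of the inequalities defining $A$ fails at $(P,Q)$. Subtract constants from its $f$ and $g$ so that both have infimum zero. Then
$$H_0\supset\Big\{(P',Q'):\int f\,dP'+\int g\,dQ'\le\mu+\nu\Big\}.$$
If $\mu+\nu=0$, taking $a=X_1$ and $b=Y_1$ gives $\bar\pi=1$ almost surely. Otherwise, for all $a,b$,
$$\Pi_{a,b}(H_0)\ge\mathbb P\{M(0,f(\mathbf X))+M'(0,g(\mathbf Y))\le\mu+\nu-f(a)-g(b)\mid\mathbf X,\mathbf Y\}.$$
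Let $f(a)+g(b)\to0$ and use (11) to get $\bar\pi\ge K$. ∎

### Proof of Corollary 3

Apply Theorem 1 to the $X_i$ and the $1-Y_j$. It shows that
$$\mathbb P\{M(0,\mathbf X)-M'(1,\mathbf Y)\le\mu-\nu\mid\mathbf X,\mathbf Y\}$$
is valid. If the lower limit exceeds $\mu-\nu$, this conditional probability is at most $\alpha/2$. So the lower limit errs with probability at most $\alpha/2$. Exchanging the samples handles the upper limit.

For the asymptotic statement, write, for $a\in\{0,1\}$,
$$M(a,\mathbf X)-\bar X=\frac{(a-\bar X)E_0+\sum_{i=1}^m(X_i-\bar X)(E_i-1)}{\sum_{i=0}^mE_i}.$$
The coefficients are bounded, and the sample variance tends almost surely to $\sigma_X^2$. By Lyapunov's central limit theorem, the conditional law of $\sqrt m\,(M(a,\mathbf X)-\bar X)$ tends almost surely to $N(0,\sigma_X^2)$. The same argument applies to the second sample. Independence of the weights gives the stated quantiles. ∎

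## 6. Any number of binomial samples

Let $\xi$ be a nondegenerate normal variable and let $a_1,\dots,a_m>0$. Let $F_x=U_x$ be the distribution function of the independent sum
$$\xi+a_1E_1+\dots+a_xE_x.$$
Conditioning on all terms but the last gives $U_{x-1}-U_x=a_xu_x$. Hence $\varphi_x=p_{x-1}=a_xu_x$ for $1\le x\le m$. By (O3), this system is a ladder with all $\rho_x=0$. Call it an *exponential ladder*.

**Lemma 9.** *Take $k$ exponential ladders. For $x=(x_1,\dots,x_k)$, let $K_x$ be the probability that the sum of independent variables with laws $F^{(1)}_{x_1},\dots,F^{(k)}_{x_k}$ is at most zero. Then every upper set $R$ satisfies*
$$\sum_{x\in R}\prod_{j=1}^kp^{(j)}_{x_j}(0)\le\max_{x\in R}K_x .$$

*Proof.* For $k=1$ the sum telescopes. For $k\ge2$, let $\Gamma$ be the random path of Lemma 7 for the first two ladders.

Each step of $\Gamma$ adds one independent exponential variable to the sum of the first two variables. So the laws of that sum along $\Gamma$ form an exponential ladder. Let $R'$ be an upper set in the first two coordinates. The weights of the new ladder on $\Gamma\cap R'$ telescope to the quantity $K_{\Gamma(R')}$ of Lemma 7.

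Apply Lemma 7 to each section of $R$ with $x_3,\dots,x_k$ fixed. The same random path serves for all sections. So the sum in the statement is at most the expectation of the corresponding sum for $k-1$ ladders, with the first two replaced by the ladder along $\Gamma$.

For each $\Gamma$, the preimage of $R$ is an upper set, and the values of $K$ are unchanged. Induction on $k$ finishes the proof. ∎

### Proof of Theorem 4

Put $t_j=-\log(1-\pi_j)$. For $0\le x\le n_j$, let
$$T_j(x)=\sum_{i=1}^{x}\frac{E_{j,i}}{n_j-i+1}.$$
For $x\ge1$, this has the law of the $x$-th order statistic of $n_j$ standard exponential variables. Therefore
$$\mathbb P\{T_j(x)\le t_j\}=\mathbb P(N_j\ge x),$$
and, given $N_j=x$, the variable $-\log(1-B_j)$ has the law of $T_j(x)$.

Let $w$ be a supergradient of $g$ at the interior point $t$. Monotonicity gives $w\ge0$. If $w\cdot T\le w\cdot t$, then $g(T)\le g(t)$. So the statistic in the theorem is at least $K(N)$, where
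$$K(x)=\mathbb P\Big\{\sum_jw_j\big(T_j(x_j)-t_j\big)\le0\Big\}.$$
If $w=0$, then $K=1$ and we are done. Otherwise discard the coordinates with $w_j=0$.

Adding independent $N(0,\varepsilon^2)$ noise to $w_j(T_j(x)-t_j)$ gives an exponential ladder for each $j$. Apply Lemma 9 to the fixed upper set $R=\{K\le\alpha\}$ and let $\varepsilon\to0$. The weights converge to the binomial probabilities, and $K_x$ converges to $K(x)$. Hence $\mathbb P(N\in R)\le\alpha$. ∎

### Proof of Corollary 5

Put $\pi=(1-s_1,s_2)$ and $B=(1-B_1^+,B_2^-)$. These are as in Theorem 4, once successes and failures are exchanged in the first sample.

Let $c_0$ be the true effect. The event $c(B_1^+,B_2^-)\le c_0$ is the event $b(B)\le b(\pi)$, with $b$ as follows.

| Effect $c(s_1,s_2)$ | $b(\pi_1,\pi_2)$ |
|---|---|
| $s_2-s_1$ | $\pi_1+\pi_2$ |
| $s_2/s_1$ | $c_0\pi_1+\pi_2$ |
| $s_2(1-s_1)/\big(s_1(1-s_2)\big)$ | $\operatorname{logit}\pi_1+\operatorname{logit}\pi_2$ |
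| $(1-s_1)/(1-s_2)$ | $\pi_1+c_0\pi_2$ |
| $\log s_1/\log s_2$ | $-\log(1-\pi_1)+c_0\log\pi_2$ |

In the coordinates $t_j$, each summand is a positive multiple of $t$, $1-e^{-t}$, $\log(1-e^{-t})$ or $\log(e^t-1)$. All four are concave and increasing. By Theorem 4, the lower limit errs with probability at most $\alpha/2$.

Exchanging the samples replaces $c$ by $-c$ or $1/c$, and this handles the upper limit. ∎

## 7. Sharpness and scope

**The prior mass cannot be reduced.** Take binary data and $H_0:P\{1\}\le c$, with $0<c<1$. At the boundary, the sample of $m$ ones has probability $c^m$. With total prior mass $s<1$, wherever it is placed, the posterior probability of $H_0$ for that sample is at most
$$\alpha=\mathbb P\{\mathrm{Beta}(m,s)\le c\}<c^m .$$
So validity fails at this level, for every $m$.

**Convexity cannot be dropped.** Take binary data, $m=n=1$, and $H_0:P\{1\}\le c,\ Q\{1\}\le c$. Any success gives $\bar\pi\le c$. At the corner of $H_0$, this has probability $2c-c^2>c$.

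**The reverse inequality also holds in finite samples.** Let $S$ and $T$ be finite, and suppose
$$H_0\subset\Big\{\int f\,dP+\int g\,dQ\le c\Big\},\qquad c<\max f+\max g.$$
Let the true pair lie on the bounding hyperplane, and let $a$ and $b$ maximize $f$ and $g$.

Apply Theorem 1 to $\max f-f(X_i)$ and $\max g-g(Y_j)$. By (11), the resulting statistic satisfies $\Pi_{a,b}(H_0)\le1-K$. Hence
$$\mathbb P\{\Pi_{a,b}(H_0)\le\alpha\}\ge\mathbb P(K>1-\alpha)\ge\alpha .$$
This is a finite-sample counterpart of Kaplan and Zhuo's Theorem 1(ii). In particular, on the boundary of such a half-space, the uniform law lies stochastically between two posterior probabilities that differ by one prior observation per sample.

**What is not proved.** I do not know whether Theorem 1 extends to three or more non-binary samples. Exponential ladders are closed under merging, but the proof gives no such closure for the ladders of Section 5. Nothing is claimed for censored data or about admissibility.
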